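# Lyapunov stability of the permanent rotations of the Kowalevski–Yehia gyrostat and of a general heavy gyrostat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a necessary and sufficient condition for the Lyapunov stability of a permanent rotation of the Kowalevski–Yehia gyrostat, valid also at all degenerate relative equilibria. Depending on the gyrostatic momentum, exactly six or exactly four spectrally stable rotations are unstable. We then drop integrability. For every heavy gyrostat outside the Lagrange case and an explicit resonant family of codimension three, spectral stability implies Lyapunov stability with finitely many exceptions, whose number is bounded by an absolute constant.

## Introduction

A heavy gyrostat with a fixed point obeys the equations
$$
\dot{\mathbf M}=\mathbf M\times\boldsymbol\omega+\mathbf c\times\boldsymbol\alpha,\qquad
\dot{\boldsymbol\alpha}=\boldsymbol\alpha\times\boldsymbol\omega,\qquad
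\mathbf M=\mathbf I\boldsymbol\omega+\boldsymbol\lambda .\tag{1}
$$
Here $\mathbf I=\operatorname{diag}(I_1,I_2,I_3)$ is the inertia tensor, $\boldsymbol\lambda$ is the gyrostatic momentum, and $\mathbf c\ne0$ points to the centre of mass. The functions
$$
H=\tfrac12\boldsymbol\omega\cdot\mathbf I\boldsymbol\omega-\mathbf c\cdot\boldsymbol\alpha,\qquad
L=\tfrac12\mathbf M\cdot\boldsymbol\alpha,\qquad \Gamma=\boldsymbol\alpha\cdot\boldsymbol\alpha
$$
are first integrals. Each level $P^4_\ell=\{L=\ell\}$ in $P^5=\{\Gamma=1\}$ carries a reduced Hamiltonian system with two degrees of freedom. The Kowalevski–Yehia case is
$$
\mathbf I=\operatorname{diag}(2,2,1),\qquad \mathbf c=(1,0,0),\qquad \boldsymbol\lambda=(0,0,\lambda),\quad\lambda>0.\tag{2}
$$
It has the additional integral [1]
$$
K=(\omega_1^2-\omega_2^2+\alpha_1)^2+(2\omega_1\omega_2+\alpha_2)^2+2\lambda[(\omega_3-\lambda)(\omega_1^2+\omega_2^2)+2\omega_1\alpha_3].
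$$

Permanent rotations correspond to the fixed points of (1), called relative equilibria. *Stable* will mean Lyapunov stable in $P^4_\ell$. *Spectrally stable* will mean that no eigenvalue of the linearization has positive real part.

M. P. Kharlamov [2] classified the relative equilibria of case (2); see also the atlas [3]. He showed that the degenerate ones lie over five curves $\pi_{21},\dots,\pi_{24},\pi_{31}$ in the parameter plane, and found the type, hence the stability, of all the others. On these curves the type does not decide stability. General relations between topology and stability are discussed in [4]. Degenerate hyperbolic equilibria, including one of the Kowalevski top, are studied in [5].

Less is known without integrability. The Arnold–Moser theorem was applied to rotations of a rigid body about a principal axis in [6, 7]. For a general mass distribution, Kholostova [8] carried out the linear analysis and found sufficient conditions in a number of cases. For a gyrostat with $\mathbf c$ and $\boldsymbol\lambda$ on two different principal axes, Iñarrea, Lanchares, Pascual and Elipe [9] obtained necessary conditions and sufficient conditions, and suggested that the necessary ones are sufficient.

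This paper has two aims. The first is to decide the stability of every relative equilibrium in case (2) (Theorem 1). The second is to show that for an individual gyrostat (1), integrable or not, the spectrum decides stability at all but finitely many relative equilibria (Theorem 2).

## 1. The set of relative equilibria

In Sections 1 and 2 we assume (2). As in [2], the fixed points are
$$
\boldsymbol\omega=(p,0,r),\quad \boldsymbol\alpha=(a,0,s),\qquad
u=\lambda-r\neq0,\quad s=pu,\quad p^2u=ra,\quad a^2+rua=1. \tag{3}
$$
They form three families:
$$
\mathcal R_1:\ 0\le r<\lambda,\ a>0;\qquad \mathcal R_2:\ r\le0,\ a<0;\qquad \mathcal R_3:\ r>\lambda,\ a<0 .
$$
Each admissible $r\ne0$ gives two points, which differ in the sign of $p\neq0$.

Differentiating the linearized equations for $\omega_2$ and $\alpha_2$, we get
$$
\ddot\omega_2+X\omega_2=0,\qquad \ddot\alpha_2+Y\alpha_2-g\omega_2=0,\tag{4}
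$$
where
$$
X=\tfrac14(u^2+2a),\qquad Y=p^2+r^2+a=r^2+\frac{\lambda a}{u},\qquad g=p\left(a+ru-\tfrac12u^2\right).
$$
The characteristic polynomial on $P^4_\ell$ is $(\mu^2+X)(\mu^2+Y)$ [2]. Put $N=\lambda+r=2r+u$. Then
$$
Y-4X=\frac{(r-u)(a+\lambda u)}{u},\qquad Y-X=\frac{N\,(a+ru-u^2/2)}{2u}.\tag{5}
$$
The separating curves of [2] are
$$
\pi_{21}:\ a+\lambda u=0;\qquad \pi_{22}:\ N=0;\qquad \pi_{23},\pi_{31}:\ X=0;\qquad \pi_{24}:\ Y=0.
$$

Fix a point (3), and let $h$ be its energy. Introduce the variables
$$
x=\omega_1-p,\quad y=\omega_2,\quad e=\omega_3-r,\quad b=\alpha_2,\quad R=\alpha_3+p(\omega_3-\lambda),
$$
and write $\rho=x^2+y^2$. Then
$$
\alpha_1=a+2px+re+\rho+\tfrac12e^2-(H-h),\qquad \alpha_3=s+R-pe.\tag{6}
$$
The set $x=y=R=0$ is invariant and carries P. V. Kharlamov's solution (see [2, 3]). We use the two combinations of integrals that vanish on it:
$$
\Phi=K-\Gamma-4pL-2p^2H+p^4+\lambda^2p^2,\qquad \Psi=2L+2pH-2p^3-\lambda^2p .
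$$
Expanding gives the identities
$$
\begin{aligned}
\Phi&=(2px+\rho)^2+2\alpha_1(x^2-y^2)+4bxy+2\lambda(e-u)\rho+4\lambda xR-R^2,\\
\Psi&=2p(2px+\rho)+2(\alpha_1x+by)+(N+e)R .
\end{aligned}\tag{7}
$$

On the level $H=h$, formulas (6) make $\Phi$, $\Psi$ and $\Gamma-1$ polynomials in $\xi=(x,y,e,b,R)$. We denote their homogeneous parts by subscripts. With $W=2ax+uR$, relations (3) give
$$
\Psi_1=\frac Nu W,\quad \Gamma_1=2pW,\quad \Phi_1=0,\quad
\Phi_2\big|_{W=0}=-2(a+\lambda u)\Big(y^2+\frac{4X}{u^2}x^2\Big),\tag{8}
$$
$$
(\Gamma-1)\big|_{x=y=R=0}=b^2+Ye^2+re^3+\tfrac14e^4 .\tag{9}
$$
For $N\ne0$ put $\Theta=\Gamma-1-2pu\Psi/N$. By (8), $\Theta_1=0$.

## 2. Stability of relative equilibria in the Kowalevski–Yehia case

Let $r_-<r_+$ be the two real roots of $(\lambda-r)^3(\lambda-3r)=4$, and put
$$
r_*=\tfrac12\Big(\lambda-\sqrt{\lambda^2+4\lambda^{2/3}}\Big),\qquad r_0=\lambda-\lambda^{-1/3}.
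$$

**Theorem 1.** *A relative equilibrium (3) is stable if and only if*
$$
X>0,\qquad Y>0,\qquad a+\lambda u\ne0,\tag{10}
$$
*and it is then stable in $P^5$ as well. The stable points are:*

- *all points of $\mathcal R_1$;*
- *the points of $\mathcal R_2$ with $r<\min(r_-,r_*)$ and $r\ne r_0$;*
- *the points of $\mathcal R_3$ with $r>r_+$.*

*The number of spectrally stable but unstable relative equilibria is six for $\lambda<2^{-3/4}$ and four for $\lambda\ge2^{-3/4}$.*

Both $\pi_{21}$ (for $\lambda<2^{-3/4}$) and $\pi_{22}$ (for $\lambda>2^{-3/4}$) have stable centre–centre points on either side. On each of them the linearization gives the wrong answer. Over $\pi_{21}$ the eigenvalues are simple and imaginary, but the point is unstable. Over $\pi_{22}$ we have $X=Y$ and $g\ne0$, so (4) has unbounded solutions, but the point is stable.

We split the proof into four lemmas.

**Lemma 1.** *Under (10) the point is stable in $P^5$.*

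*Proof.* It suffices to show that $\xi=0$ is an isolated real solution of $\Phi=\Psi=\Gamma-1=0$ on $H=h$. The integral $(H-h)^2+\Phi^2+\Psi^2$ is then a Lyapunov function on $P^5$. By rescaling and compactness, the solution is isolated if, for some positive weights of the variables, the lowest-weight parts of the equations have no common real zero except $0$.

Let $N\ne0$. Use the equations $\Psi=\Phi=\Theta=0$ with equal weights. By (8), $\Psi_1=\Phi_2=0$ forces $x=y=R=0$. By (9), $\Theta_2$ then equals $b^2+Ye^2$, so $b=e=0$.

Let $N=0$. Then $u=2\lambda$, $a=-2p^2\neq0$ and $X=\lambda^2-p^2$. Put $z=R-2\lambda x$. Give $e,b$ weight 1, $x$ weight 2, and $y,z$ weight 3. From (6) and (7),
$$
\begin{aligned}
\Gamma-1&=X(8px+e^2)+b^2+(\text{weight}\ge3),\\
\Psi&=6px^2+xe^2+2by+ez+[\,2py^2+2x\rho\,],\\
\Phi&=x^2(8px+e^2)+4bxy-4Xy^2-z^2+[\,\rho(3x^2-y^2)+(4\lambda e-e^2)y^2\,].
\end{aligned}
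$$
The bracketed terms have higher weight. Set the three leading parts equal to zero. The first equation gives $8px+e^2=-b^2/X$. The third then reads $(bx-2Xy)^2/X+z^2=0$, so $z=0$ and $2y=bx/X$. The second becomes $-2px^2=0$. Hence $x=y=0$, and the first equation gives $e=b=0$. ∎

**Lemma 2.** *If $Y=0$, the point is unstable.*

*Proof.* Here $r\ne0$, since $r=0$ gives $Y=\pm1$. On the invariant set $x=y=R=0$, $H=h$, we have $\dot e=b$. By (9), $\dot e^2=-re^3-e^4/4$. The solution
$$
e(t)=-\frac{4r}{1+r^2t^2}
$$
is homoclinic to the equilibrium, and therefore lies in the same $P^4_\ell$. ∎

This lemma includes the point $r=-\lambda=-2^{-3/4}$, where all eigenvalues vanish.

**Lemma 3.** *If $X=0$ and $Y>0$, the point is unstable.*

*Proof.* Now $a=-u^2/2$, $W=u(R-ux)$ and $Y=(r-u)N/2$. By (5), $N\ne0$ and $a+\lambda u\ne0$. Also $p\ne0$, since otherwise $Y=a<0$. On $W=0$, formulas (6) and (7) give
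$$
\begin{aligned}
\Phi_2&=-2(a+\lambda u)y^2,\qquad \Psi_2=6px^2+Nex+2py^2+2by,\\
\Theta_2&=Y\Big(e+\frac{4px}N\Big)^2+b^2-\frac{4pu}Nby-\Big(u^2+\frac{4p^2u}N\Big)y^2 .
\end{aligned}\tag{11}
$$

The functions $x,y,e,b$ are local coordinates on $P^4_\ell$. In them the vector $(1,0,-4p/N,0)$ lies in the kernel of the linearization, and hence in the kernel of the Hessian of $H$. Take the trajectory that starts at $x_0(1,0,-4p/N,0)$, where $x_0$ is small and has the sign of $-pu/N$. Along it, $H-h$, $\Psi=2p(H-h)$ and $\Phi$ are constants of size $O(|x_0|^3)$.

The following estimates hold while the trajectory stays in a fixed small neighbourhood of the equilibrium and $|x|\ge|x_0|$. Their constants do not depend on $x_0$. From $\Psi$ we get $W=O(|\xi|^2)$. From $\Phi$ and then $\Theta$, using (11), we get
$$
y^2+b^2+(e+4px/N)^2=O(|\xi|^3).
$$
Thus $|\xi|=O(|x|)$. Returning to $\Psi$, we find $N(R-ux)=-2px^2+O(|x|^{5/2})$.

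The equations of motion give $2\dot x=(e-u)y$ and
$$
4\ddot x=2by+(u-e)(R-ux+ex)=-\frac{6pu}{N}x^2+O(|x|^{5/2}).
$$
Since $\dot x(0)=0$, the function $|x|$ increases, with second derivative at least a positive multiple of $x_0^2$. So the trajectory leaves the neighbourhood, however small $x_0$ is. ∎

**Lemma 4.** *If $X>0$ and $a+\lambda u=0$, the point is unstable.*

*Proof.* We use Markeev's theorem [10]. It states that an elliptic equilibrium with two degrees of freedom is unstable if the Hessian of $H$ is indefinite, the frequencies are in the ratio $1:2$, and the cubic part of the normal form is nonzero.

By (5), $Y=4X$. By (3), $\lambda u^3=1$. With $T=u^4$ we obtain
$$
a=-\frac1{u^2},\quad r=\frac{1-T}{u^3},\quad p^2=\frac{T-1}{u^6},\quad X=\frac{T-2}{4u^2},\quad g=-\frac32pu^2,\tag{12}
$$
so $T>2$.

Rotating $\boldsymbol\omega$ and $\boldsymbol\alpha$ through an angle $\varphi$ about the third axis changes $H$ by $a(1-\cos\varphi)$, where $a<0$. Varying $\omega_2$ alone changes $H$ by $\omega_2^2$. Both variations stay in $P^4_\ell$, so the Hessian is indefinite.

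Let $\mu^2=-X$ and $k=g/(3X)=-2pT/(T-2)$. In the variables $(\boldsymbol\omega,\boldsymbol\alpha)$, an eigenvector for $\mu$ is
$$
v_1=(-u/2,\ \mu,\ k,\ rk-s,\ \mu k,\ a-pk).
$$
Suppose that the cubic part of the normal form vanishes. Then the vector field has no quadratic terms in suitable coordinates. Consequently, for some $v_2$, the deviation $\epsilon v_1\exp(\mu t)+\epsilon^2v_2\exp(2\mu t)$ satisfies (1) up to $O(\epsilon^3)$.

The quadratic terms of the equations for $(\dot{\boldsymbol\omega},\dot{\boldsymbol\alpha})$, evaluated at $v_1$, are
$$
f=\Big(\frac{\mu k}2,\ \frac{uk}4,\ 0,\ \mu(k^2+pk-a),\ -\frac u2(a-pk)-k(rk-s),\ \mu\big(rk-s+\frac{uk}2\big)\Big).
$$
Let $w$ be the $\omega_2$-component of $v_2$. Repeating the derivation of (4) with this forcing, and using $4\mu^2+Y=0$, we get
$$
\begin{aligned}
-3Xw&=\tfrac12(uf_1-f_6)+2\mu f_2=\tfrac12\mu\,[s+(u-r)k],\\
-gw&=sf_1+pf_6-rf_4+2\mu f_5=\mu\,[4sk-3rk^2-ua].
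\end{aligned}
$$
Since $g=3Xk$, these equations are compatible only if $7sk-(5r+u)k^2-2ua=0$. But (12) gives
$$
u\,[7sk-(5r+u)k^2-2ua]=-\frac{14(T-1)}{T-2}+\frac{4(4T-5)(T-1)}{(T-2)^2}+2=\frac{2T(2T-1)}{(T-2)^2}\ne0 .
$$
Hence the cubic part is nonzero, and Markeev's theorem applies. ∎

*Proof of Theorem 1.* If $X<0$ or $Y<0$, there is a positive eigenvalue. Lemmas 1–4 cover all other cases, which proves the criterion (10).

On $\mathcal R_1$ the conditions (10) are evident. On $\mathcal R_2\cup\mathcal R_3$ we have $4X=u(u-r)-\sqrt{r^2u^2+4}$ and $u(u-r)>0$. So $X$ has the sign of $(\lambda-r)^3(\lambda-3r)-4$. On $\mathcal R_3$ we also have $Y>0$ and $a+\lambda u<0$.

On $\mathcal R_2$, the number $a$ is the negative root of $q(t)=t^2+rut-1$. Therefore $Y$ has the sign of $q(-r^2u/\lambda)=(-ru)^3/\lambda^2-1$, which is the sign of $r_*-r$. Likewise $a+\lambda u$ has the sign of $q(-\lambda u)=\lambda u^3-1$, which is the sign of $r_0-r$. By (12), $X>0$ at $r=r_0$ exactly when $\lambda<2^{-3/4}$.

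Thus the spectrally stable but unstable points are those with $r=r_+$, with $r=\min(r_-,r_*)$, and, if $\lambda<2^{-3/4}$, with $r=r_0$. Each value gives two points. ∎

**Remark 1.** The instability in Lemma 4 persists when $\mathbf I,\mathbf c,\boldsymbol\lambda$ are perturbed. The Hessian is nondegenerate, so the local curve of equilibria persists. The function $Y-4X$ changes sign at $r_0$, so the perturbed curve still contains a $1:2$ resonance. The resonant coefficient there is nonzero by continuity. Hence every gyrostat in a nonempty open set has an unstable permanent rotation with simple imaginary eigenvalues. This set includes asymmetric gyrostats of the configuration considered in [9].

## 3. Stability of relative equilibria of a general heavy gyrostat

We return to system (1). The auxiliary notation of Sections 1 and 2 is no longer in force. The *Lagrange case* means that $\mathbf c$ and $\boldsymbol\lambda$ lie on a common axis of dynamical symmetry. For $\{j,k,l\}=\{1,2,3\}$ put
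$$
\kappa_j=\frac{(I_j-I_k)(I_j-I_l)}{I_kI_l},\qquad \mathcal K=\{\tfrac19,\tfrac14,1,4,9\}.
$$

**Theorem 2.** *Suppose that a heavy gyrostat is not in the Lagrange case and satisfies at least one of the following conditions:*

*(A) no principal axis with a simple moment of inertia is orthogonal to both $\mathbf c$ and $\boldsymbol\lambda$;*

*(B) none of $\kappa_1,\kappa_2,\kappa_3$ belongs to $\mathcal K$.*

*Then all but finitely many of its spectrally stable relative equilibria are stable. The number of exceptions is bounded by a constant independent of $\mathbf I,\mathbf c,\boldsymbol\lambda$.*

Condition (A) holds for (2) with the ratio $2:2:1$ replaced by any ratio $I_1:I_1:I_3$. It also holds for every rigid body ($\boldsymbol\lambda=0$) whose centre of mass is off the principal planes. By Remark 1, the exceptions cannot be removed from the statement.

The proof follows each complex branch of relative equilibria to infinite angular velocity, where the normal form can be computed. The limiting rotation need not be stable. The most useful limit is the unstable rotation about the middle axis, because it has no resonances.

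Consider a real or complex relative equilibrium with eigenvalues $\pm\mu_1,\pm\mu_2$. Suppose that there is no resonance $k_1\mu_1+k_2\mu_2=0$ with integers $0<|k_1|+|k_2|\le2n$. Then the Birkhoff normal form through degree $2n$ is
$$
\mu_1\rho_1+\mu_2\rho_2+N_2(\rho_1,\rho_2)+\dots+N_n(\rho_1,\rho_2),\qquad \rho_i=q_ip_i,
$$
where $N_i$ is homogeneous of degree $i$. The number $D_n=N_n(\mu_2,-\mu_1)$ is defined up to sign.

**Definition.** A relative equilibrium is *twisting* if $D_n$ is defined and nonzero for $n=2$ or for $n=3$.

A real twisting equilibrium with imaginary spectrum is stable. This is the Arnold–Moser theorem when the Hessian is indefinite (see [11]) and Dirichlet's theorem when it is definite.

Twisting is an open condition on the point and the parameters. It is preserved by the scaling
$$
(\boldsymbol\omega,\boldsymbol\lambda,\mathbf c,t)\mapsto(\varepsilon\boldsymbol\omega,\varepsilon\boldsymbol\lambda,\varepsilon^2\mathbf c,t/\varepsilon),\qquad\varepsilon\in\mathbb C\setminus\{0\}.\tag{13}
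$$
It is also a constructible condition, by Chevalley's theorem. Indeed, it asserts the existence of a finite jet of a normalizing chart that satisfies polynomial equations and inequations. We use the following consequence.

> $(*)$ If an irreducible algebraic curve of relative equilibria has infinitely many twisting points, then all but finitely many of its points are twisting.

At a relative equilibrium $\boldsymbol\omega=\Omega\boldsymbol\alpha$. The value $\Omega=0$ gives two points. For $\varepsilon=1/\Omega$, the remaining points are the solutions of
$$
(m-\mathbf I)\boldsymbol\alpha=\varepsilon\boldsymbol\lambda+\varepsilon^2\mathbf c,\qquad \boldsymbol\alpha\cdot\boldsymbol\alpha=1,\tag{14}
$$
where $m$ is a multiplier.

Let $J_\nu$ be the distinct eigenvalues of $\mathbf I$, and put $t_\nu=m-J_\nu$. Let $\lambda_\nu,c_\nu$ be the projections of $\boldsymbol\lambda,\mathbf c$ to the eigenspaces; for simple $J_\nu$ we treat them as scalars. Where all $t_\nu\neq0$, system (14) reduces to the plane curve
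$$
\Omega^4-A\Omega^2-2B\Omega-C=0,\tag{15}
$$
$$
A=\sum\frac{|\lambda_\nu|^2}{t_\nu^2},\qquad B=\sum\frac{\lambda_\nu\cdot c_\nu}{t_\nu^2},\qquad C=\sum\frac{|c_\nu|^2}{t_\nu^2}.
$$
We say that a complex curve of solutions of (14) *has an end at* $J_\nu$ if it contains a sequence with $\varepsilon\to0$ and $m\to J_\nu$. The *middle moment* is the second of $I_1,I_2,I_3$ in nondecreasing order. Only the middle moment can be multiple.

**Lemma 5.** *Every irreducible component of (15) has an end. If the projections $\lambda_\nu,c_\nu$ for the middle moment are not both zero, every component has an end at the middle moment.*

*Proof.* Discard the indices with $\lambda_\nu=c_\nu=0$. As $m\to\infty$, all four roots $\Omega$ have exact order $|m|^{-1/2}$. So the quartic has no linear factor over $\mathbb C(m)$, and $\Omega$ is nonconstant on each component. A pole of $\Omega$ must lie over some $J_\nu$, which proves the first claim.

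Near $t_\nu=0$ there are two possibilities. If $\lambda_\nu=0$, all roots have exact order $|t_\nu|^{-1/2}$. If $\lambda_\nu\neq0$, two roots are bounded and two are asymptotic to $\pm|\lambda_\nu|/t_\nu$.

Suppose that the second claim fails. Then the quartic factors as
$$
(\Omega^2+w\Omega+y-z)(\Omega^2-w\Omega-y-z),
$$
where $w,y,z\in\mathbb C(m)$ vanish at infinity and
$$
2z=A-w^2,\qquad wy=B,\qquad y^2-z^2=C.\tag{16}
$$
Let $U$ be the set of indices $\nu$ for which one of the two factors has bounded roots near $J_\nu$. The middle index belongs to $U$.

For $\nu\in U$ we have $\lambda_\nu\ne0$, and $w$ and one of $y\pm z$ are regular at $J_\nu$. Hence $z$ has principal part $|\lambda_\nu|^2/(2t_\nu^2)$, and $y$ has the same principal part up to sign.

For $\nu\notin U$ the moment $J_\nu$ is simple, and we claim that $z$ is regular there. If $\lambda_\nu=0$, the rational function $w=O(|t_\nu|^{-1/2})$ is regular, and so is $z$. If $\lambda_\nu\neq0$, then $w\sim\pm\lambda_\nu/t_\nu$, so $y=B/w=\pm c_\nu/t_\nu+O(1)$. Then $z^2=y^2-C=O(1/t_\nu)$, and again $z$ is regular. In both cases $y$ has principal part $\gamma_\nu/t_\nu$ with $\gamma_\nu=\pm c_\nu$.

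It follows that
$$
z=\sum_{\nu\in U}\frac{|\lambda_\nu|^2}{2t_\nu^2},\qquad
w^2=\sum_{\nu\notin U}\frac{\lambda_\nu^2}{t_\nu^2},\qquad
y=\sum_{\nu\in U}\pm\frac{|\lambda_\nu|^2}{2t_\nu^2}+\sum_{\nu\notin U}\frac{\gamma_\nu}{t_\nu}.
$$
At $m=\infty$ the last equation in (16) gives
$$
\Big(\sum_{\nu\notin U}\gamma_\nu\Big)^2=|\mathbf c|^2\ne0.\tag{17}
$$
So there are one or two indices outside $U$.

*One index $j$.* By (17), $C=\gamma_j^2/t_j^2$. Write $z=P+Q$ and $y=P-Q+\gamma_j/t_j$, grouping the terms by sign. Then (16) gives $2PQt_j=\gamma_j(P-Q)$. Since $z\ne0$, both $P$ and $Q$ are nonzero. Thus $U=\{k,l\}$ and
$$
\lambda_k^2\lambda_l^2t_j=\gamma_j(\lambda_k^2t_l^2-\lambda_l^2t_k^2).
$$
Comparing coefficients gives $\lambda_k^2=\lambda_l^2$ and $2J_j=J_k+J_l$. So $j$ is the middle index, a contradiction.

*Two indices $j,k$.* All three moments are simple. The function $\lambda_j^2/t_j^2+\lambda_k^2/t_k^2$ is a square only if $\lambda_j\lambda_k=0$. Say $\lambda_k=0$, so that $c_k\ne0$. At $J_k$ the function $y$ has a pole and $B$ does not. Hence $w=\pm\lambda_j/t_j$ vanishes there, which gives $\lambda_j=0$, $c_j\ne0$ and $B=0$. The middle component of $\mathbf c$ is therefore zero. Now (17) gives $\gamma_j\gamma_k=0$, a contradiction. ∎

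To study an end at $J_\nu$, choose units with $J_\nu=1$ and apply (13) with $\varepsilon=1/\Omega$. Up to a constant,
$$
H=\tfrac12\mathbf M\cdot\mathbf I^{-1}\mathbf M-\varepsilon\,\mathbf M\cdot\mathbf I^{-1}\boldsymbol\lambda-\varepsilon^2\mathbf c\cdot\boldsymbol\alpha .
$$
On the level $\mathbf M\cdot\boldsymbol\alpha=1$, near a point with $\mathbf M=\boldsymbol\alpha$, we use regularized Andoyer variables. One canonical pair consists of Darboux coordinates on the spheres $|\mathbf M|=G$. The other pair $(\xi,\eta)$ satisfies
$$
G=1+S,\qquad S=\tfrac12(\xi^2+\eta^2).
$$
The flow of $G$ rotates $\boldsymbol\alpha$ about $\mathbf M$, and the mean of $\boldsymbol\alpha$ along it is $\mathbf M/G^2$.

**Lemma 6.** *A curve with an end at a simple moment $I_j$, where $\kappa_j\notin\mathcal K$, has infinitely many twisting points.*

*Proof.* By (14), a subsequence of the scaled equilibria converges to a rotation of the free rigid body about the $j$-th axis. By openness, it suffices to show that this rotation is twisting. Put
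$$
b_k=I_k^{-1}-1,\quad b_l=I_l^{-1}-1,\quad \kappa=b_kb_l=\kappa_j,\quad \sigma=b_k^{-1}+b_l^{-1}.
$$
Use the polar canonical coordinates $n=G-|M_j|$ and $\varphi$ on the sphere. Then
$$
H=\tfrac12G^2+E,\qquad E=\theta\, n\,(G-\tfrac12n),\qquad \theta=b_k\cos^2\varphi+b_l\sin^2\varphi,
$$
and
$$
n=\frac{E}{G\theta}+\frac{E^2}{2G^3\theta^2}+\frac{E^3}{2G^5\theta^3}+\cdots .
$$
For $b_k,b_l>0$, the second action $\rho$ is the mean of $n$ over $\varphi$. The means of $\theta^{-1},\theta^{-2},\theta^{-3}$ equal $\kappa^{-1/2}$ times $1$, $\sigma/2$ and $(3\sigma^2-4/\kappa)/8$, respectively. Hence
$$
\sqrt\kappa\,\rho=\frac EG+\frac{\sigma E^2}{4G^3}+\frac{(3\sigma^2-4/\kappa)E^3}{16G^5}+\cdots .
$$
By analytic continuation in $b_k,b_l$, this formula determines the normal form for all $\kappa\ne0$.

On the energy level $H=\frac12$ of the equilibrium, $E=-S-S^2/2$. In the plane of the actions this level is the curve
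$$
\sqrt\kappa\,\rho=-S+\frac{\sigma+2}4S^2-\frac{3\sigma^2+8\sigma+8-4/\kappa}{16}S^3+\cdots .\tag{18}
$$
The degree of the first nonlinear term in (18) is the index of the first nonzero $D_n$. The eigenvalues are $\pm i$ and $\pm i\sqrt\kappa$.

Let $\kappa>0$. Since $\kappa\notin\mathcal K$, there are no resonances up to order 4. Since $b_k,b_l>-1$, either $\sigma>0$ or $\sigma<-2$. Hence $D_2\ne0$.

Let $\kappa<0$. Then there are no resonances at all. If $\sigma\ne-2$, then $D_2\ne0$. If $\sigma=-2$, the cubic coefficient in (18) is $-(1-1/\kappa)/4\ne0$, so $D_3\ne0$. ∎

**Lemma 7.** *Outside the Lagrange case, a component of (15) with an end at a multiple moment has infinitely many twisting points.*

*Proof.* Let $J_\nu=1$ be the multiple moment. Write $\varepsilon\lambda_\nu+\varepsilon^2c_\nu=\varepsilon^d\,\mathbf b(\varepsilon)$ with $d\in\{1,2\}$ and $\mathbf b(0)\ne0$. This is possible outside the Lagrange case. Let $\alpha'$ be the component of $\boldsymbol\alpha$ orthogonal to the eigenspace. By (14), it is an analytic function of $(\varepsilon,m)$ near $(0,1)$ that vanishes at $\varepsilon=0$, and
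$$
m-1=\pm\varepsilon^d\sqrt{\mathbf b\cdot\mathbf b/(1-\alpha'^2)} .
$$
This gives two analytic branches, real for real $\varepsilon$. The component contains one of them. We show that its points with small $\varepsilon>0$ are twisting. A further scaling by a factor $1+O(\varepsilon)$ makes $\mathbf M\cdot\boldsymbol\alpha=1$.

In both cases below we average along the flow of $G$ up to a remainder of arbitrarily high finite order in the small parameter. All divisors needed to locate the equilibrium and compute $D_2$ are bounded below by fixed powers of that parameter. A remainder of sufficiently high order therefore does not affect the leading term of $D_2$, and we omit it.

*The case $I_1=I_2=1\ne I_3$.* Put $\chi=I_3^{-1}-1\neq0$ and $M^0=\varepsilon\lambda_3/(1-I_3)$. Up to a constant,
$$
H=\tfrac12G^2+\tfrac12\chi(M_3-M^0)^2-\varepsilon\lambda_\nu\cdot\mathbf M-\varepsilon^2\mathbf c\cdot\boldsymbol\alpha .
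$$
Let $\varphi$ be the longitude of $\mathbf M$ measured from $\mathbf b(0)$. Set $\varepsilon^d=\delta^4$ and $M_3-M^0=\delta^2P$, and replace $(\xi,\eta)$ by $\delta(\xi,\eta)$. After dropping a constant and dividing by $\delta^2$, the Hamiltonian is analytic in $\delta$ and equals
$$
S+\delta^2\left(\tfrac12S^2+\tfrac12\chi P^2-|\mathbf b(0)|\cos\varphi\right)+O(\delta^3).
$$
After averaging, the term $O(\delta^3)$ depends only on $S,P,\varphi,\delta$.

By (14), our branch satisfies $\mathbf M\times\boldsymbol\alpha=O(\varepsilon^2)$ and $M_3-M^0=O(\varepsilon^2)$. It therefore tends to $S=P=0$, $\varphi\in\{0,\pi\}$, an equilibrium of the pendulum in parentheses. One frequency is $1+O(\delta^2)$ and the other has exact order $\delta^2$, so there are no resonances up to order 4. At either equilibrium of the pendulum, the coefficient of the squared action in the normal form has modulus $|\chi|/16$. Hence
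$$
|D_2|=\delta^2|\chi|/16+O(\delta^3)\ne0 .
$$

*The case $I_1=I_2=I_3=1$.* Here $\boldsymbol\lambda\ne0$. The averaged Hamiltonian is
$$
\tfrac12G^2-\varepsilon\left[(\boldsymbol\lambda+\varepsilon\mathbf c/G^2)\cdot\mathbf M+O(\varepsilon^2)\right],
$$
where the bracket depends only on $\mathbf M$ and $\varepsilon$. Near $\mathbf M=\pm\boldsymbol\lambda/|\boldsymbol\lambda|$ its normal form is
$$
\tfrac12G^2\mp\varepsilon\,|\boldsymbol\lambda+\varepsilon\mathbf c/G^2|\,(G-\rho)+O(\varepsilon^3).
$$
The frequencies are $1+O(\varepsilon)$ and $\pm\varepsilon|\boldsymbol\lambda|+O(\varepsilon^2)$. The coefficients of $S^2$, $S\rho$ and $\rho^2$ are $\frac12+O(\varepsilon^2)$, $O(\varepsilon^2)$ and $O(\varepsilon^3)$. Hence
$$
|D_2|=\tfrac12\varepsilon^2|\boldsymbol\lambda|^2+O(\varepsilon^3)\ne0 .\qquad∎
$$

*Proof of Theorem 2.* The Hessian of the reduced Hamiltonian has the same index and nullity as the Hessian of the effective potential on the sphere,
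$$
V=\frac{(2\ell-\boldsymbol\lambda\cdot\boldsymbol\alpha)^2}{2\,\boldsymbol\alpha\cdot\mathbf I\boldsymbol\alpha}-\mathbf c\cdot\boldsymbol\alpha .
$$
A nondegenerate critical point of index 0 is stable. One of index 1 has a positive eigenvalue. Call a real relative equilibrium *exceptional* if it is of neither kind and is not twisting. Every spectrally stable but unstable point is exceptional. We show that each part of the solution set of (14) contains finitely many exceptional points.

1. *Components of (15).* Suppose that the middle projections are not both zero. By Lemma 5, each component has an end at the middle moment. If that moment is simple, its $\kappa_j$ is negative and Lemma 6 applies. If it is multiple, Lemma 7 applies.

   Suppose instead that both middle projections vanish. The middle moment is simple, since the Lagrange case is excluded. So all moments are simple and (A) fails. Then (B) holds, and Lemma 6 applies at any end. In either situation, $(*)$ gives finiteness.

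2. *Solutions with $m=J_\nu$, where $\lambda_\nu=c_\nu=0$.* Again $J_\nu$ is simple and (B) holds. The other components of $\boldsymbol\alpha$, and also $\alpha_\nu^2$, are polynomials in $\varepsilon$. So each irreducible component is a curve with an end at $J_\nu$. Apply Lemma 6 and $(*)$.

3. *The remaining solutions with $m=J_\nu$.* The equation $\lambda_\nu+\varepsilon c_\nu=0$ fixes $\varepsilon$, and $\lambda_\nu\ne0$. A simple $J_\nu$ gives at most two points. A triple one would mean the Lagrange case. For a double one, say $J_\nu=I_1=I_2$, the real solutions form at most a circle $\alpha_3=\mathrm{const}$. On a tangent vector $\mathbf v$ to the sphere, the Hessian of $V$ is
$$
\Omega^2(J_\nu-I_3)v_3^2+\frac{\big((2\Omega\mathbf I\boldsymbol\alpha+\boldsymbol\lambda)\cdot\mathbf v\big)^2}{\boldsymbol\alpha\cdot\mathbf I\boldsymbol\alpha}.
$$
The two linear forms are independent unless $\boldsymbol\lambda\cdot(\mathbf e_3\times\boldsymbol\alpha)=0$, which happens at two points of the circle. At all other points the Hessian is nondegenerate with index at most 1.

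Finally, the exceptional points, taken together with the parameters $\mathbf I,\mathbf c,\boldsymbol\lambda$, form a semialgebraic set. The finite fibres of a semialgebraic map have uniformly bounded cardinality. This gives the absolute bound. ∎

## Conclusion

The results are as follows.

1) In the Kowalevski–Yehia case, the criterion (10) decides the stability of every permanent rotation. Among the degenerate relative equilibria found in [2], the stable ones are exactly those over $\pi_{22}$ with $\lambda>2^{-3/4}$.

2) The elliptic part of the curve of strong degeneracy $\pi_{21}$ is an unstable $1:2$ resonance. This instability persists for all nearby gyrostats.

3) For every gyrostat satisfying the hypotheses of Theorem 2, the spectrum decides stability at all but a uniformly bounded number of permanent rotations. The proof does not give the value of the bound. Apart from the Lagrange case, it leaves out only the gyrostats for which both (A) and (B) fail, which imposes three independent equations on the parameters.
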